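# A short proof of the structure theorem for expanding solitons of the Hermitian curvature flow on complex Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pujia characterized the expanding semi-algebraic solitons of the Hermitian curvature flow on complex Lie groups, using the stratification of the space of Lie brackets from geometric invariant theory. We prove his theorem by linear algebra, in full generality. The main tool is one sum-of-squares identity, applied first to the unimodular kernel and then to the nilradical. The same identity shows that all semi-algebraic solitons are algebraic, and it classifies the steady and shrinking ones.

## 1. Introduction

### Setting

Let $\mathfrak g$ be a finite-dimensional Lie algebra over $\mathbb F=\mathbb R$ or $\mathbb C$. Fix a Euclidean or Hermitian inner product, linear in the first variable, and an orthonormal basis $(e_k)$. For endomorphisms, write $S(A)=\frac12(A+A^*)$ and $\langle A,B\rangle=\operatorname{tr}(AB^*)$. Define a vector $H$ and self-adjoint operators $M,Q,K$ by

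$$
\langle MX,Y\rangle=\frac14\sum_{k,l}\langle X,[e_k,e_l]\rangle\langle [e_k,e_l],Y\rangle-\frac12\sum_k\langle [e_k,X],[e_k,Y]\rangle, \tag{1}
$$

$$
\langle X,H\rangle=\operatorname{tr}\operatorname{ad}_X,\qquad QX=\tfrac12\langle X,H\rangle H,\qquad K=M+Q-S(\operatorname{ad}_H).
$$

A subalgebra $\mathfrak h$ with the induced inner product has its own operators $M_{\mathfrak h}$ and $K_{\mathfrak h}$. They coincide when $\mathfrak h$ is unimodular, in particular when it is nilpotent or reductive.

Suppose $G$ is a complex Lie group with a left-invariant Hermitian metric $g$. Identify its Lie algebra $\mathfrak g$ with the left-invariant $(1,0)$-fields, and put $\langle X,Y\rangle=g(X,\bar Y)$. By [LPV, §2.1], the tensor driving the Hermitian curvature flow $\partial_tg=-K(g)$ of Streets and Tian [ST] is then $K(g)(X,\bar Y)=\langle KX,Y\rangle$.

As in [P, Definition 2.2], the metric is a *semi-algebraic soliton* with constant $c\in\mathbb R$ if
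$$K=cI+S(D)\quad\text{for some }D\in\operatorname{Der}(\mathfrak g).$$
It is *algebraic* if $K-cI$ is itself a derivation, and *expanding* if $c<0$. Putting $E=D+\operatorname{ad}_H$, the semi-algebraic soliton condition becomes

$$
M+Q=cI+S(E)\quad\text{for some }E\in\operatorname{Der}(\mathfrak g). \tag{2}
$$

**Theorem (Pujia).** *Let $\mathfrak n$ be the nilradical of $\mathfrak g$, let $\mathfrak r=\mathfrak n^\perp$, and write $\theta_X=\operatorname{ad}_X|_{\mathfrak n}$. Let $c<0$. The metric is a semi-algebraic soliton with constant $c$ if and only if the following four conditions hold.*

*(i) $\mathfrak r$ is a reductive subalgebra.*

*(ii) The induced metric on $\mathfrak n$ is an algebraic soliton with constant $c$.*

*(iii) $\sum_j[\theta_{r_j},\theta_{r_j}^*]=0$ for any orthonormal basis $(r_j)$ of $\mathfrak r$.*

*(iv) For all $X,Y\in\mathfrak r$,*
$$\langle K_{\mathfrak r}X,Y\rangle=c\langle X,Y\rangle+\tfrac12\operatorname{tr}(\theta_X\theta_Y^*)-\tfrac12\operatorname{tr}\operatorname{ad}_X\cdot\overline{\operatorname{tr}\operatorname{ad}_Y}.$$

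For $\mathbb F=\mathbb C$ this is [P, Theorem 1.1], where $\theta_Y^*$ is written $\operatorname{ad}^t_{\bar Y}|_{\mathfrak n}$. For $\mathbb F=\mathbb R$ it is the version for real Lie groups, [P, Proposition 3.10]. We prove both at once. The agreement of the constants in (ii) and (iv) is implicit in [P] and cannot be dropped (Remark 1).

### Previous proofs

The only proof of the full theorem that I know is Pujia's, which follows the work of Lafuente and Lauret on Ricci solitons [LL]. It rests on the Kirwan–Ness type stratification of the space of brackets [L10, LW], on several inequalities for the label $\beta$ of a stratum, and on further lemmas from [LL]. It treats abelian and non-abelian nilradicals separately.

For unimodular groups, an elementary route can be assembled from the literature. There $K=M$, and Lafuente, Pujia and Vezzoni show that semi-algebraic solitons are algebraic [LPV, §3.2]. Lauret had earlier described the complex Lie algebras with $M\in\mathbb RI+\operatorname{Der}(\mathfrak g)$ [L03].

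These arguments use the inequality $\operatorname{tr}(M[A,A^*])\ge0$ for derivations $A$. They do not apply directly to (2), because the extra term has the wrong sign:
$$\operatorname{tr}(Q[A,A^*])=-\tfrac12|AH|^2 .$$

### What is new

We prove the whole theorem without the stratification, and without distinguishing cases according to whether $\mathfrak g$ is unimodular or $\mathfrak n$ is abelian.

The new ingredient is Lemma 4, which shows that equation (2) restricts to suitable ideals. Applied to the unimodular kernel, it removes the term $Q$. Applied to the nilradical, it gives (ii) and (iii). The general case therefore needs only a second use of one lemma.

The only outside result in the proof is the textbook fact that $\mathfrak g/\mathfrak n$ is reductive for every $\mathfrak g$, because $[\mathfrak g,\operatorname{rad}\mathfrak g]\subset\mathfrak n$ [Jac, Ch. II, §7].

Section 5 gives two further consequences, which to my knowledge are new for non-unimodular groups.

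## 2. Three standard computations

The facts in this section are known; see [L03, L11, LL]. We prove them so that the argument is self-contained. They hold for every Lie algebra with an inner product.

**Lemma 1.** *If $A\in\operatorname{Der}(\mathfrak g)$, then $\operatorname{tr}(M[A,A^*])\ge0$. If equality holds, then $A^*\in\operatorname{Der}(\mathfrak g)$ and $[M,A]=0$.*

*Proof.* On bilinear maps $\nu:\mathfrak g\times\mathfrak g\to\mathfrak g$, use the inner product $\sum_{k,l}\langle\nu(e_k,e_l),\nu'(e_k,e_l)\rangle$ and the natural representation of $\mathfrak{gl}(\mathfrak g)$,
$$\pi(B)\nu=B\nu(\cdot,\cdot)-\nu(B\cdot,\cdot)-\nu(\cdot,B\cdot).$$
It satisfies $\pi(B)^*=\pi(B^*)$. If $\mu$ denotes the bracket, then $B$ is a derivation exactly when $\pi(B)\mu=0$. By (1), every endomorphism $B$ satisfies
$$
4\operatorname{tr}(MB)=\sum_{k,l}\big\langle B[e_k,e_l]-2[e_k,Be_l],\,[e_k,e_l]\big\rangle=\langle\pi(B)\mu,\mu\rangle. \tag{3}
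$$
Since $\pi(A)\mu=0$, it follows that
$$4\operatorname{tr}([M,A]B)=4\operatorname{tr}(M[A,B])=\langle\pi(B)\mu,\pi(A^*)\mu\rangle .$$
Taking $B=A^*$ gives the inequality. Equality means $\pi(A^*)\mu=0$. In that case the right side vanishes for all $B$, so $[M,A]=0$. ∎

**Lemma 2.** *If $B\in\operatorname{Der}(\mathfrak g)$ and $Z$ lies in a nilpotent ideal of $\mathfrak g$, then $\operatorname{tr}(B\operatorname{ad}_Z)=0$.*

*Proof.* Consider the chain $\mathfrak g\supset\mathfrak n\supset[\mathfrak n,\mathfrak n]\supset[\mathfrak n,[\mathfrak n,\mathfrak n]]\supset\dots\supset0$. Each term is preserved by the automorphisms $e^{tB}$, hence by $B$. Since $Z\in\mathfrak n$, the map $\operatorname{ad}_Z$ sends each term into the next. So $B\operatorname{ad}_Z$ is nilpotent. ∎

A *splitting* is an orthogonal decomposition $\mathfrak g=\mathfrak s\oplus\mathfrak i$ into a subalgebra $\mathfrak s$ and an ideal $\mathfrak i$, either of which may be zero. Given a splitting and an orthonormal basis $(s_j)$ of $\mathfrak s$, put
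$$\theta_X=\operatorname{ad}_X|_{\mathfrak i}\in\operatorname{Der}(\mathfrak i)\quad(X\in\mathfrak g),\qquad C=\sum_j[\theta_{s_j},\theta_{s_j}^*].$$
The operator $C$ is self-adjoint and traceless.

**Lemma 3.** *For a splitting, and for $X,Y\in\mathfrak s$ and $Z,W\in\mathfrak i$,*
$$
\begin{aligned}
\langle MX,Y\rangle&=\langle M_{\mathfrak s}X,Y\rangle-\tfrac12\langle\theta_X,\theta_Y\rangle,\\
\langle MX,Z\rangle&=-\tfrac12\langle\theta_X,\theta_Z\rangle,\\
\langle MZ,W\rangle&=\langle (M_{\mathfrak i}+\tfrac12C)Z,W\rangle.
\end{aligned}
$$

*Proof.* Use an adapted basis in (1). A bracket of two basis vectors lies in $\mathfrak s$ if both vectors do, and in $\mathfrak i$ otherwise. This gives the first two formulas. In the third, the terms involving only basis vectors of $\mathfrak i$ give $M_{\mathfrak i}$. The remaining terms of the two sums give $\frac12\sum_j\theta_{s_j}\theta_{s_j}^*$ and $-\frac12\sum_j\theta_{s_j}^*\theta_{s_j}$ respectively. ∎

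## 3. Restricting the soliton equation to an ideal

**Lemma 4.** *Suppose that (2) holds, with any $c\in\mathbb R$. Let $\mathfrak g=\mathfrak s\oplus\mathfrak i$ be a splitting with $E\mathfrak g\subset\mathfrak i\subset H^\perp$. Then*
$$E\mathfrak s=0,\qquad C=0,\qquad M_{\mathfrak i}=cI+S(E)|_{\mathfrak i}.$$

*Proof.* Put $E_0=E|_{\mathfrak i}$. The hypothesis gives $Q\mathfrak i=0$ and $E^*\mathfrak s=0$. By Lemma 3, the mixed block and the $\mathfrak i$-block of (2) are therefore

$$
\langle\theta_X,\theta_Z\rangle=-\langle EX,Z\rangle\qquad(X\in\mathfrak s,\ Z\in\mathfrak i), \tag{4}
$$

$$
M_{\mathfrak i}+\tfrac12C=cI+S(E_0). \tag{5}
$$

Let $X\in\mathfrak s$. Since $E$ is a derivation, $[E_0,\theta_X]=\theta_{EX}$. Taking $Z=EX$ in (4), we get
$$\operatorname{tr}\big(E_0[\theta_X,\theta_X^*]\big)=\langle[E_0,\theta_X],\theta_X\rangle=\langle\theta_{EX},\theta_X\rangle=-|EX|^2 .$$
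Hence $\operatorname{tr}(S(E_0)C)=\operatorname{Re}\operatorname{tr}(E_0C)=-\sum_j|Es_j|^2$. Multiplying (5) by $C$ and taking the trace gives

$$
\boxed{\ \operatorname{tr}(M_{\mathfrak i}C)+\tfrac12|C|^2+\sum_j|Es_j|^2=0.\ }
$$

The first term is nonnegative by Lemma 1 applied to $\mathfrak i$. So $C=0$ and $E=0\oplus E_0$. The last claim now follows from (5). ∎

Pairing a curvature equation with commutators $[A,A^*]$ is a familiar device [He, L11, LL, P]. What matters here is that the mixed block (4) turns the derivation term into a sum of squares. The pairing can thus be made before anything is known about $E^*$.

## 4. Proof of the theorem

### Necessity

Assume (2) with $c<0$, and put $F=S(E)$.

**Step 1. Restriction to the unimodular kernel.** Let
$$\mathfrak u=H^\perp=\{X:\operatorname{tr}\operatorname{ad}_X=0\}.$$
This is an ideal containing $\mathfrak n$. It also contains $E\mathfrak g$, because $\operatorname{ad}_{EX}=[E,\operatorname{ad}_X]$ is traceless. The complement $\mathbb FH$ has dimension at most one, so it is a subalgebra. Lemma 4 applies to the splitting $\mathfrak g=\mathbb FH\oplus\mathfrak u$, and we obtain
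$$
EH=E^*H=0,\qquad M_{\mathfrak u}=cI+F|_{\mathfrak u}. \tag{6}
$$

**Step 2. $F$ is a derivation.** We can now argue as in [LPV]. By (6), $QE=QE^*=0$. Also, $[E,E^*]$ has zero trace against each of $I$, $E$ and $E^*$. Thus (2) gives $\operatorname{tr}(M[E,E^*])=0$. By Lemma 1, $E^*$ is a derivation, and hence so is $F$.

**Step 3. $\operatorname{im}F=\mathfrak n$ and $\ker F=\mathfrak r$.** We adapt an eigenvalue argument from [L03]. Suppose that $0\neq X\in\mathfrak u$ and $FX=\lambda X$ with $\lambda\le0$. Put $A=\operatorname{ad}_X|_{\mathfrak u}$. By (1) for $\mathfrak u$ and by (6),
$$-\tfrac12|A|^2\le\langle M_{\mathfrak u}X,X\rangle=(c+\lambda)|X|^2<0,$$
so $A\ne0$. Moreover $[M_{\mathfrak u},A]=[F|_{\mathfrak u},A]=\lambda A$, so Lemma 1 for $\mathfrak u$ gives
$$\lambda|A|^2=\operatorname{tr}(M_{\mathfrak u}[A,A^*])\ge0 .$$
Therefore $\lambda=0$ and $A^*\in\operatorname{Der}(\mathfrak u)$. Since $\operatorname{tr}(A^*A)\neq0$, Lemma 2 for $\mathfrak u$ shows that $X\notin\mathfrak n$.

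As $FH=0$ and $\mathfrak n\subset\mathfrak u$, we have proved that $F\ge0$ and $\mathfrak n\cap\ker F=0$.

The eigenspaces of the derivation $F$ satisfy $[\mathfrak g_a,\mathfrak g_b]\subset\mathfrak g_{a+b}$. So $\operatorname{im}F=\bigoplus_{a>0}\mathfrak g_a$ is a nilpotent ideal, and $\operatorname{im}F\subset\mathfrak n$. Since $\mathfrak g=\ker F\oplus\operatorname{im}F$ orthogonally and $\mathfrak n\cap\ker F=0$, the claim follows.

**Step 4. Restriction to the nilradical.** Being the kernel of a derivation, $\mathfrak r$ is a subalgebra. It is isomorphic to $\mathfrak g/\mathfrak n$, hence reductive. This is (i).

Equation (2) holds with the derivation $F$ in place of $E$, and $F\mathfrak g=\mathfrak n\subset H^\perp$. Lemma 4 for the splitting $\mathfrak g=\mathfrak r\oplus\mathfrak n$ gives $K_{\mathfrak n}=M_{\mathfrak n}=cI+F|_{\mathfrak n}$ and $C=0$. These are (ii) and (iii).

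Finally, $K_{\mathfrak r}=M_{\mathfrak r}$, so by Lemma 3 condition (iv) is equivalent to
$$
\langle(M+Q)X,Y\rangle=c\langle X,Y\rangle\qquad(X,Y\in\mathfrak r). \tag{7}
$$
This follows from (2), because $F\mathfrak r=0$.

### Sufficiency

This direction is a direct verification, essentially as in [P]. Assume (i)–(iv). Then $\mathfrak g=\mathfrak r\oplus\mathfrak n$ is a splitting with $C=0$, so
$$\sum_j\operatorname{tr}\big(M_{\mathfrak n}[\theta_{r_j},\theta_{r_j}^*]\big)=0 .$$
By Lemma 1 every term vanishes. Hence $\theta_X^*\in\operatorname{Der}(\mathfrak n)$ and $[M_{\mathfrak n},\theta_X]=0$ for all $X\in\mathfrak r$.

By (ii), $M_{\mathfrak n}-cI$ is a derivation of $\mathfrak n$. It commutes with the action of $\mathfrak r$, so $F=0\oplus(M_{\mathfrak n}-cI)$ is a self-adjoint derivation of $\mathfrak g$. We check that $M+Q=cI+F$, using Lemma 3 and $Q\mathfrak n=0$.

- On the $\mathfrak r$-block this is (7), that is, (iv).
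- On the $\mathfrak n$-block it follows from $C=0$.
- On the mixed block both sides vanish. Indeed, $\operatorname{tr}(\theta_X^*\theta_Z)=0$ for $X\in\mathfrak r$ and $Z\in\mathfrak n$, by Lemma 2 for $\mathfrak n$.

Thus (2) holds with $E=F$, and the theorem is proved. ∎

## 5. Consequences and remarks

Steps 1 and 2 do not use the sign of $c$, which leads to the following corollary. Part (a) is the analogue of Jablonski's theorem for homogeneous Ricci solitons [Jab]. The unimodular case of the corollary is in [LPV], as are three-dimensional shrinking examples.

**Corollary.**

*(a) Every semi-algebraic soliton is algebraic.*

*(b) Let $\mathfrak g$ be non-abelian and $c\ge0$. The metric is a semi-algebraic soliton with constant $c$ if and only if there is a unit vector $e$ such that $e^\perp$ is an abelian ideal, $A=\operatorname{ad}_e|_{e^\perp}$ is normal, and*
$$2c=|\operatorname{tr}A|^2-|A|^2 .$$

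*Proof.* (a) In Step 1, Lemma 4 also gives $C=0$, which says that $\theta_H=\operatorname{ad}_H|_{\mathfrak u}$ is normal. By Lemma 1, $\theta_H^*$ is a derivation of $\mathfrak u$. It commutes with $\theta_H$, so $\operatorname{ad}_H^*=0\oplus\theta_H^*$ is a derivation of $\mathfrak g$. By Step 2, $K-cI=F-S(\operatorname{ad}_H)$ is then a derivation.

(b) Suppose that (2) holds with $c\ge0$, and let $\mu_{\mathfrak u}$ be the bracket of $\mathfrak u$. By (3), $\operatorname{tr}M_{\mathfrak u}=-\frac14|\mu_{\mathfrak u}|^2$ and $\operatorname{tr}(M_{\mathfrak u}F|_{\mathfrak u})=0$. So (6) gives
$$|M_{\mathfrak u}|^2=-\tfrac c4|\mu_{\mathfrak u}|^2\le0 .$$
Hence $M_{\mathfrak u}=0$, and taking the trace gives $\mu_{\mathfrak u}=0$. As $\mathfrak g$ is non-abelian, $H\ne0$. Take $e=H/|H|$. Then $A$ is normal by the proof of (a). Since $Fe=0$, Lemma 3 gives
$$2c=2\langle(M+Q)e,e\rangle=|\operatorname{tr}A|^2-|A|^2.$$

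Conversely, given such an $e$, Lemma 3 gives $M+Q=c\oplus0$ on $\mathbb Fe\oplus e^\perp$. Thus (2) holds with the derivation $E=0\oplus(-cI)$. ∎

**Remark 1 (the constants must agree).** Take an orthonormal basis $Z_1,\dots,Z_4$ with
$$[Z_1,Z_2]=Z_3,\qquad[Z_1,Z_3]=Z_2,\qquad[Z_2,Z_3]=Z_4 .$$
Then $\mathfrak r=\mathbb FZ_1$, and (i) and (iii) hold. Since $M_{\mathfrak n}=\operatorname{diag}(-\frac12,-\frac12,\frac12)$, condition (ii) holds exactly for $c=-\frac32$. Condition (iv) holds exactly for $c=-1$. So this metric, which is considered in [P, §4.4], is not an expanding semi-algebraic soliton. It becomes one when $|Z_1|^2$ is changed to $\frac23$.

**Remark 2 (real-linear derivations).** Over $\mathbb C$ we took derivations to be complex-linear, as corresponds to holomorphic automorphisms. Allowing a real-linear derivation $D$ gives the same solitons. To see this, compare the coefficients of $zw$ in the Leibniz rule for $[zX,wY]$, where $z,w\in\mathbb C$. This shows that the complex-linear part $D'$ of $D$ is a derivation. Since $K$ is complex-linear, $K=cI+S(D)$ implies $K=cI+S(D')$.
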